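# Terminal Velocity of Nonsteady Condensation and Evaporation Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time outcome of the nonsteady motion of an isothermal phase transition (PT) front in a near-critical Van der Waals fluid. Earlier simulations indicated that the front emits two acoustic waves and then stops. We prove that, in an unbounded fluid, a step-like initial state splits into two acoustic waves and a PT front whose velocity tends to the root of an explicit equation. The acoustic waves are assumed weak, but the viscosity is arbitrary and the front need not be slow. The result includes metastable states that admit no steady front. For steps of any size between metastable vapor and stable liquid at rest, we prove that the front cannot settle into a quiescent interface.

---

A metastable fluid turns into the stable phase through the propagation of phase transition (PT) fronts. If the temperature is held constant, a front may move at a velocity comparable to that of sound. It then radiates acoustic waves, which change the state it invades, and its final velocity must be found together with the radiation.

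Near the critical point, one-dimensional isothermal flow of a Van der Waals fluid obeys [1,2]

$$\theta_t+w_z=0,\qquad w_t+p(\theta)_z=\theta_{zzz}+gw_{zz},\qquad p=\tfrac32\theta^3-6\theta. \tag{1}$$

Here $\theta$ is the rescaled deviation of the density from its critical value, $w$ is the flow velocity, and $g>0$ is the viscosity. States with $|\theta|>2$ are stable, and those with $2/\sqrt3<|\theta|<2$ are metastable. Equations (1) have the known exact PT fronts (see [1,3])

$$\Theta=m+d\tanh\kappa(z+Vt),\qquad w={\rm const}-V\Theta,$$
$$m=\frac{gV}{3\sqrt3},\qquad d^2=4+\frac{(6-g^2)V^2}{9},\qquad \kappa=\frac{\sqrt3}{2}d. \tag{2}$$

They describe condensation for $V>0$ and evaporation for $V<0$. The end densities are $\theta_\pm(V)=m\pm d$, with sound velocities $c_\pm$ given by $c_\pm^2=V^2+4\kappa^2\pm2gV\kappa$. For $g<2$, $|\theta_-|$ has a minimum $|\theta_*|$ inside the metastable region, at $V=V_*$:

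$$\theta_*^2=\frac{8(9-2g^2)}{3(6-g^2)},\qquad V_*^2=\frac{18g^2}{(9-2g^2)(6-g^2)}.$$

Vapor with $|\theta|<|\theta_*|$ cannot be invaded by any front (2). Inomoto, Kai and Malomed [1] simulated this case in a finite domain. They reported that the front emits acoustic waves in both directions, slows down, and halts.

Sharp-interface theory suggests a different outcome. Shearer and Yang [3] solved the Riemann problem for the cubic pressure law, treating the fronts (2) as admissible jumps; see also the computations in [4]. That theory does not show that solutions of Eqs. (1) approach its wave patterns. Zumbrun [5] studied the linearized stability of a single front, proving it at and near phase equilibrium. For strictly parabolic systems, nonlinear stability of a single undercompressive (subsonic) front is known under a spectral hypothesis [6]. For the scalar analog of Eqs. (1), spectral stability was verified at small viscosity [7]. Recent theorems on composite waves treat monotone pressure laws [8,9], or a shock with an attached rarefaction for nonconvex fluxes [10]. Recent work on Van der Waals fluids treats quiescent interfaces and the existence of traveling ones [11]. To our knowledge, convergence to a pattern of a moving PT front and acoustic waves has not been proved.

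The aim of this work is to prove it for all fronts with

$$g|V|<\kappa,\quad\text{i.e.,}\quad (13g^2-6)V^2<36,\quad\text{or}\quad \tfrac57<|\theta_+/\theta_-|<\tfrac75. \tag{3}$$

These fronts are subsonic, $|V|<c_\pm$. The main new tool is an explicit Lyapunov density valid in the whole region (3).

We first construct the pattern. Write ${\bf u}=(\theta,w)$, and let ${\bf u}_L,{\bf u}_R$ be the states at $z=\mp\infty$. Acoustic waves, labeled $\sigma=\mp$, join them to the two sides of the front. Adding the velocity jumps across the three waves gives the sharp-interface relation

$$w_L-w_R=2Vd+\Phi(\theta_L,\theta_-)+\Phi(\theta_R,\theta_+). \tag{4}$$

For $|\theta|>|\alpha|$ the acoustic wave is a shock, and $\Phi(\alpha,\theta)=(\theta-\alpha)\{[p(\theta)-p(\alpha)]/(\theta-\alpha)\}^{1/2}$. Otherwise it is a rarefaction, and $\Phi=\int_\alpha^\theta\sqrt{p'}$.

At zero acoustic strength, the $V$-derivative of the right-hand side is

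$$2d+2Vd_V+(c_++c_-)m_V+(c_+-c_-)d_V .$$

It is positive in the region (3). Indeed, for $g^2\le6$ no term is negative, while for $g^2>6$ one has $|Vd_V|\le d/12$ and $|d_V|\le m_V/2$. Hence Eq. (4) has a locally unique root $V$, even near the turning point $V_*$.

Let $\delta_\sigma$ be the density jump in an acoustic wave, $(\theta^\sigma,w^\sigma)$ its profile, and

$$\rho_\sigma=|\theta^\sigma_z|,\qquad \delta=\delta_-+\delta_+,\qquad f(t)=\min(\delta,1/t).$$

A shock with outer density $\alpha$ and velocity $s=\sigma c_\sigma+O(\delta)$ solves

$$\theta''+gs\theta'=\tfrac32(\theta-\theta_\sigma)(\theta-\alpha)(\theta+\theta_\sigma+\alpha).$$

For small $\delta_\sigma$, its orbit lies on a center manifold, on which $\theta''=O(\delta_\sigma\theta')$. The profile is therefore decreasing, and with $x=|\theta^\sigma-\theta_\sigma|/\delta_\sigma$,

$$\rho_\sigma=\frac{\gamma_\sigma}{g}\,\delta_\sigma^2\,x(1-x)\,[1+O(\delta)],\qquad \gamma_\sigma=\frac{9|\theta_\sigma|}{2c_\sigma}. \tag{5}$$

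For a rarefaction we use the usual smooth simple wave [12]. In it, $\lambda=\sigma\sqrt{p'(\theta^\sigma)}$ solves $\lambda_t+\lambda\lambda_z=0$ with an increasing $\tanh$ initial profile $\lambda_0$, and $dw^\sigma=\lambda\,d\theta^\sigma$. Along characteristics $\lambda_z=\lambda_0'/(1+t\lambda_0')$. Consequently $\rho_\sigma=O(\delta)$, the second and third derivatives are $O(f)$ in $L^1\cap L^2$, and the tails outside the fan are exponentially small.

All three waves are centered at $z=0$ when $t=0$. We translate the front by $X_0(t)$ and the shocks by $X_\sigma(t)$, and put $X_\sigma=0$ for a rarefaction. The sum of the three waves, minus the two intermediate constant states, is denoted by $\bar{\bf u}=(\bar\theta,\bar w)$.

The main result is the following. *Fix $g>0$ and a front (2), with parameters $V_0,\kappa_0$, that satisfies (3). There is $\epsilon_0>0$ with the following property. Let ${\bf u}_L,{\bf u}_R$ lie within $\epsilon_0$ of the end states of this front, and let the initial state lie within $\epsilon_0$, in $H^2\times H^1$, of the step*

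$$\tfrac12({\bf u}_L+{\bf u}_R)+\tfrac12({\bf u}_R-{\bf u}_L)\tanh\kappa_0z .$$

*Let $V$ be the root of Eq. (4) near $V_0$. Then the solution of Eqs. (1) exists for all $t>0$, and there are shifts such that, as $t\to\infty$,*

$$\sup_z|{\bf u}-\bar{\bf u}|\to0,\qquad \dot X_0,\ \dot X_\pm\to0,\qquad X_0=o(\sqrt t). \tag{6}$$

*In particular, the PT front is located at $z=-Vt+o(\sqrt t)$.*

This has three consequences for the picture proposed in Ref. [1].

(i) The turning point satisfies (3) exactly when $g^2<2$. Taking $V_0=V_*$, we obtain an open set of data with $|\theta_L|<|\theta_*|$, for which no steady front exists. A precursor shock lowers the vapor density to $\theta_-(V)$, and the front then propagates forever at a velocity close to $V_*$.

(ii) Taking $V_0=0$ covers a fluid at rest near coexistence, at any viscosity. To first order, Eq. (4) gives $V=3\sqrt3\,(\theta_L+\theta_R)/(6+2g)$.

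(iii) Taking $\delta=0$ shows that every front in the region (3) is nonlinearly stable. For $g^2\le6/13$ this is the entire family (2), including the branch described as unstable in Ref. [1]. The turbulence reported there for $g\le0.3$ is therefore not an instability of these fronts to small perturbations.

The proof begins with the linearization about the front. We rescale $z,t,\theta,w$ by the factors $\kappa,\kappa^2,\kappa^{-1},\kappa^{-2}$. This changes only the linear term of $p$, replaces $V$ by $V/\kappa$, and makes $\kappa=1$. By Eqs. (2) and (3), $\beta=gV$ and $V$ now satisfy

$$|\beta|\le1,\qquad V^2<2+\beta^2/6<9/4 .$$

Put $\xi=z+Vt-X_0$, $T=\tanh\xi$ and $S=1-T^2$, and let primes on the fields denote $\partial_\xi$. Then

$$q:=p'(\Theta)-V^2=6T^2-2+2\beta T .$$

For a perturbation $U=(\phi,\omega)$ of $(\theta,w)$, introduce

$$\psi=-\omega-V\phi,\qquad \chi=\psi',\qquad r=\phi'+2T\phi,\qquad n=-r'+(2T+\beta)r+g\chi-2V\psi .$$

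All four vanish on the translation mode. The linearized equations and their consequences are

$$\phi_t=\chi+\dot X_0\Theta',\qquad \psi_t=n',\qquad r_t=\chi'+2T\chi,$$
$$n_t=-\chi''+\beta\chi'+q\chi+gn''-2Vn'. \tag{7}$$

The use of $r$, and of a virial identity for the dual variables $(\psi,n)$, is borrowed from the theory of conservative solitons and kinks [13], which includes the case $g=V=0$ [14].

Let $\simeq$ denote equality up to a $\xi$-derivative, and put $b=T+V/4$. Integration by parts in Eqs. (7) gives $\partial_tP_i\simeq-Q_i$ for the following pairs:

$$
\begin{aligned}
P_1&=b\psi n+(Vb+\tfrac g2S)\psi^2, & Q_1&=\tfrac12Sn^2+gb\chi n'+(\tfrac32S+\beta b)\chi^2\\
&&&\quad+S\big[6T^2+3\beta T+\tfrac V4(6T+\beta)\big]\psi^2,\\
P_2&=\tfrac12(n^2+\chi^2+q\psi^2), & Q_2&=gn'^2+\beta\chi n'+S(12T+2\beta)n\psi,\\
P_3&=\tfrac12S\psi^2, & Q_3&=Sn(\chi-2T\psi),\\
P_4&=\tfrac12(\psi^2+r^2), & Q_4&=g\chi^2+\beta\chi r,\\
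P_5&=\tfrac12Tr^2, & Q_5&=\chi\,[Tr'+(3S-2)r],\\
P_6&=-\psi r, & Q_6&=r'^2+Sr^2-\chi^2-S\psi^2-g\chi r'-2V\chi r .
\end{aligned}
$$

With $\Lambda=3/(4g)+g/2\ge\sqrt{3/2}$, the Lyapunov density is

$$P=P_1+\tfrac14P_2+P_3+2\Lambda P_4+\tfrac12g\beta P_5+\tfrac34P_6 . \tag{8}$$

In the same combination of the $Q_i$, we complete the squares in $n',r',r,n$. The remaining terms are rearranged by means of $2Sv\psi\chi\simeq-(Sv)'\psi^2$, with $v$ linear in $T$. The result is the identity $P_t+J'=-Q$, where

$$
\begin{aligned}
Q={}&\tfrac g4\big[n'+(2T+V)\chi\big]^2+\tfrac34\big[r'-g(\tfrac12-\tfrac13\beta T)\chi\big]^2+A\chi^2\\
&+\tfrac34S(r+g\beta\chi)^2+\tfrac12S\big[n+\chi+(T+\tfrac12\beta)\psi\big]^2\\
&+\tfrac74S\big[\chi+\tfrac47(T+\tfrac{11}{38}\ell)\psi\big]^2+S\big[\tfrac37(T+\tfrac2{19}\ell)^2+\Delta\big]\psi^2 .
\end{aligned} \tag{9}
$$

The flux $J$ is a quadratic form in $U$ and $\partial U=(\phi',\phi'',\phi''',\omega',\omega'')$, with coefficients polynomial in $T$. Further, $\ell=2\beta+\frac32V$, and

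$$\Delta=\tfrac34-\tfrac1{152}(51\beta^2+10\beta V+18V^2)\ge\tfrac{15}{304},$$
$$A=(\tfrac34-g)T^2+g^2\big[1-\tfrac34(\tfrac12-\tfrac13\beta T)^2-\tfrac34\beta^2S\big].$$

For $|\beta|\le1$, the last bracket is at least $\frac1{16}(1-2|T|)^2+\frac5{12}T^2$. Hence $A\ge(\frac34-g+\frac5{12}g^2)T^2\ge\frac3{20}T^2$ for every $g$. Writing $k$ and $C$ for small and large positive constants, we obtain

$$Q\ge kS(\psi^2+\chi^2+r^2). \tag{10}$$

Two more properties of $P$ are needed. The first is that it is nonnegative up to a derivative. With $h=n+V\psi$, we have

$$b\psi n+Vb\psi^2+\tfrac18n^2=T\psi h+\tfrac18h^2+\tfrac18V^2\psi^2,$$
$$T\psi h\simeq T\chi r+(1+T^2+\beta T)\psi r-(\tfrac g2S+VT)\psi^2 .$$

Using the second relation for one half of $T\psi h$ yields

$$P\simeq\tfrac18(h+2T\psi)^2+\tfrac18(\chi+2Tr)^2+a_1\psi^2+a_2\psi r+a_3r^2 . \tag{11}$$

Since $\beta$ and $V$ have the same sign, the coefficients satisfy

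$$a_1=\Lambda+\tfrac14(1+g)S+\tfrac14\beta T+\tfrac18V^2-\tfrac12VT\ge\Lambda-\tfrac12>0.7,$$
$$a_3=\Lambda+\tfrac14g\beta T-\tfrac12T^2\ge\tfrac12(\sqrt3-1),\qquad |a_2|=\big|\tfrac12(T^2+\beta T)-\tfrac14\big|\le\tfrac34 .$$

Thus $a_2^2<4a_1a_3$, and the right-hand side of (11) is nonnegative.

The second property is that outgoing sound carries $P$ away from the front. On the side $\sigma\xi>0$, the amplitude of the *incoming* sound is

$$y_\sigma=\omega-\sigma c_\sigma\phi .$$

Let $P^0,J^0$ be the parts of $P,J$ that contain no derivatives of $U$, taken at $T=\sigma$. There $Q$ is quadratic in derivatives, so $P^0_t+J^0_\xi=0$ is a conservation law of ideal linear acoustics.

A wave with $y_\sigma=0$ travels at the velocity $s=V+\sigma c_\sigma$ relative to the front, so that $J^0=sP^0$ on it. It has $\psi=-s\phi$, $n=s^2\phi$ and $r=2\sigma\phi$, and Eq. (8) gives

$$P^0=c_\sigma\Big\{\tfrac32+|s|\big[2\Lambda-|s|(1-\tfrac14c_\sigma)\big]\Big\}\phi^2 .$$

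The coefficient is positive, because $|s|<2c_\sigma$ implies $|s|(1-c_\sigma/4)\le2<2\Lambda$. The form $\sigma J^0$ is thus positive on the line $y_\sigma=0$, whence

$$\sigma J^0\ge k|U|^2-Cy_\sigma^2 . \tag{12}$$

We now turn to the nonlinear problem, with $U={\bf u}-\bar{\bf u}$ and $\pi=p(\theta)-p(\bar\theta)$. Labeling the three waves by $j=0,\pm$, we have, in the laboratory frame,

$$\phi_t+\omega_z=\sum_j\dot X_j\theta^j_z,\qquad \omega_t+\pi_z-\phi_{zzz}-g\omega_{zz}=\sum_j\dot X_jw^j_z+F. \tag{13}$$

Here $F=\sum_j[p'(\theta^j)-p'(\bar\theta)]\theta^j_z$, plus $\theta^\sigma_{zzz}+gw^\sigma_{zz}$ for each rarefaction. The shifts start from zero and obey

$$\dot X_0=-\mu,\quad \mu=\int S\phi\,dz,\qquad \dot X_\sigma=\sigma M\langle\omega\rangle_\sigma,\quad \langle v\rangle_\sigma=\delta_\sigma^{-1}\int\rho_\sigma v\,dz, \tag{14}$$

where the second law applies to shocks only, and $M$ is fixed below.

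The linear part of Eqs. (1) generates an analytic semigroup on $H^2\times H^1$, and the nonlinearity is locally Lipschitz there. The right-hand sides of (14) are Lipschitz in the shifts. So a unique solution, smooth in $z$ for $t>0$, exists as long as $N=\|U\|_{H^2\times H^1}$ stays bounded. We work on a time interval on which $N\le\epsilon$, with $\epsilon$ small.

On this interval $|\dot X_j|\le C\epsilon$, so the three waves separate linearly in time. In the region $\sigma\xi\le kt$, both $|\theta^\sigma-\theta_\sigma|$ and $\|\rho_\sigma\|_{L^1\cap L^\infty}$ are at most $C\delta_\sigma e^{-k\delta_\sigma t}\le Cf$. In the region $\sigma\xi\ge kt$, one has $|\Theta-\theta_\sigma|+|\Theta'|\le Ce^{-2|\xi|}$. Therefore

$$\|F\|_{L^1\cap L^2}+\int\rho_\sigma|\Theta-\theta_\sigma|+\int_{\sigma\xi<0}\rho_\sigma\le Cf. \tag{15}$$

Let $\zeta(\xi)$ be a smooth even cutoff, equal to 1 for $|\xi|\le R$ and decreasing to 0 at $|\xi|=2R$, with $|\zeta'|\le C/R$. Define

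$$D=\int|\partial U|^2,\qquad B=\int S|U|^2,\qquad G=\sum_\sigma\int\rho_\sigma|U|^2,\qquad Z=\int|\zeta'||U|^2,$$
$$Y=\sum_\sigma\int_{\sigma\xi>0}|\zeta'|y_\sigma^2,\qquad {\cal D}=D+B+G+Z .$$

The Cauchy–Schwarz inequality gives

$$\dot X_0^2\le CB,\qquad \delta_\sigma\dot X_\sigma^2\le CG,\qquad |U(\xi)|^2\le C[B+(1+|\xi|)D]. \tag{16}$$

In particular, $\int_{|\xi|>R}S(|U|^2+|\partial U|^2)\le Ce^{-R}{\cal D}$.

We call a term *negligible*, and denote it by ${\cal R}$, if it is bounded by $o(1){\cal D}+O(f^{4/3})$ as $\epsilon,\delta\to0$ with all other parameters fixed. The terms $f\|U\|_\infty$ and $f{\cal D}^{1/2}$ are negligible, by Young's inequality and $\|U\|_\infty\le C\epsilon^{1/2}D^{1/4}$. So are all errors caused by $F$ and by the overlaps (15). Since $\rho_\sigma\le C\delta$, so is $\int\rho_\sigma|\partial U|(|U|+|\partial U|)$. We derive three estimates, in which $k$ and $C$ do not depend on $R$.

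The first estimate controls the vicinity of the front. In the coordinate $\xi$, Eqs. (13) differ from the linearized ones by $\dot X_0U'$, the shock shifts, $F$, and $[\pi-p'(\Theta)\phi]'$. On $|\xi|\le2R$, the $H^1\times L^2$ norm of these terms is $o(1){\cal D}^{1/2}+O(f)$. After one integration by parts, they enter $(d/dt)\int\zeta P$ multiplied by the local $H^3\times H^2$ norm of $U$, which is $O({\cal D}^{1/2})$ by (16). Hence

$$\frac d{dt}\int\zeta P=-\int\zeta Q+\int\zeta'J+{\cal R}.$$

By (12) and $\int|\zeta'||U||\partial U|\le CR^{-1/2}{\cal D}$, the flux term is at most $-kZ+CY+CR^{-1/2}{\cal D}$.

To recover $\phi$ from $r$, write $\phi=S[\phi(0)+\int_0^\xi r/S]$. The integral part maps $S^{1/2}r$ to $S^{1/2}\phi$ with a kernel bounded by $8e^{-3|\xi-\xi'|}$, and $\phi(0)$ is then determined by $\mu$. Thus $B\le C\int S(\psi^2+r^2)+C\mu^2$. Also, Eqs. (7) and (14) give $\mu\dot\mu\le-k\mu^2+C\int S\chi^2+{\cal R}$. Using (10), we find that ${\cal P}=\int\zeta P+\eta\mu^2$, with a small fixed $\eta>0$, satisfies

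$$\dot{\cal P}\le-k(B+Z)+CY+CR^{-1/2}{\cal D}+{\cal R},\qquad {\cal P}\ge-CN^2/R. \tag{17}$$

The lower bound follows from (11).

The second estimate controls the acoustic waves. It adapts the method of weights and shifts of Kang, Vasseur and Wang [8]. Put $\nu=g/2$, $\Gamma=\frac92\bar\theta\phi^2+\frac32\phi^3$, and

$$H=\int_{\bar\theta}^{\theta}[p(v)-p(\bar\theta)]\,dv,\qquad e=\tfrac12\omega^2+H+\nu\omega\phi_z+(\tfrac12+\nu^2)\phi_z^2 .$$

Apart from the right-hand sides of Eqs. (13), direct differentiation gives

$$e_t+(\omega\pi+j_1)_z=-\nu(\omega_z^2+\pi_z\phi_z+\phi_{zz}^2)+\Gamma\bar\theta_t, \tag{18}$$
$$(\phi\omega)_t+(\tfrac12\omega^2+\phi\pi-H+j_2)_z=-2\nu\phi_z\omega_z-\Gamma\bar\theta_z, \tag{19}$$

where $j_1=\omega_z\phi_z-\omega\phi_{zz}-\nu\omega\omega_z-\nu\phi_z\phi_{zz}$ and $j_2=\frac12\phi_z^2-\phi\phi_{zz}-2\nu\phi\omega_z$.

We integrate (18) with the weight $a=1+K\sum_\sigma|\theta^\sigma-\theta_\sigma|$. Up to negligible terms, and terms localized at the front, the side $\sigma$ contributes (we omit the index $\sigma$)

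$$-\nu\int_{\sigma\xi>0}(\omega_z^2+c^2\phi_z^2+\phi_{zz}^2)-\frac{Kc}2\int\rho y^2\pm\gamma c^2\int\rho\phi^2-Mc\,\delta_\sigma\langle\omega\rangle\langle2\omega-y\rangle . \tag{20}$$

The second term comes from $a_te+a_z\omega\pi$. The third comes from $\Gamma\bar\theta_t$, with the plus sign for a shock. The fourth comes from the shift and is absent for a rarefaction. For a rarefaction, the second and third terms are already at most $-k\int\rho|U|^2$.

For a shock, we use the Poincaré inequality

$$\int_0^1(v-\langle v\rangle)^2dx\le\tfrac12\int_0^1x(1-x)v_x^2\,dx,$$

which follows by expansion in Legendre polynomials. By Eq. (5), for $v=\omega$ or $c\phi$ it becomes

$$\gamma\int\rho\,(v-\langle v\rangle)^2\le\nu\int_{\sigma\xi>0}v_z^2+{\cal R}.$$

To restrict the integral to one side, we have replaced $v$ on the other side by its value at $\xi=0$; the error is negligible by (15).

Now $c^2\phi^2\le\frac35(\omega^2+c^2\phi^2)+Cy^2$. The third term of (20), even after adding $\frac1{10}\gamma\int\rho(\omega^2+c^2\phi^2)$ to it, is therefore bounded by $7/10$ of the dissipation plus $C\delta_\sigma\langle\omega\rangle^2+C\int\rho y^2+{\cal R}$. The fourth term is at most $-Mc\,\delta_\sigma\langle\omega\rangle^2+\frac14Mc\int\rho y^2$. We choose first $M$ and then $K$ large. The sum of (20) over both sides is then at most $-k(D_0+G)+{\cal R}$, where $D_0=\int(\omega_z^2+\phi_z^2+\phi_{zz}^2)$.

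Since $H$ may be negative inside the front, we add $M_0\int S\phi^2$ to the energy, with $M_0$ so large that $H+M_0S\phi^2\ge k\phi^2$. The time derivative of this addition and the terms localized at the front are bounded by $CB+C(BD_0)^{1/2}+{\cal R}$. Here we use $\int S\phi_z^2=\int(\frac12S''\phi^2-S\phi\phi_{zz})$.

For the highest derivatives, take $e_1=\frac12\omega_z^2+\nu\omega_z\phi_{zz}+(\frac12+\nu^2)\phi_{zz}^2$. We repeat the computation (18) for the differentiated equations, treating $\pi_z$ as a source. This gives

$$\frac d{dt}\int e_1\le-\frac\nu2\int(\omega_{zz}^2+\phi_{zzz}^2)+C(D_0+B+G+f^2).$$

With a small fixed $\eta_1>0$, the functional ${\cal E}=\int(ae+M_0S\phi^2+\eta_1e_1)$ therefore satisfies

$$\dot{\cal E}\le-k(D+G)+CB+{\cal R},\qquad kN^2\le{\cal E}\le CN^2 . \tag{21}$$

The third estimate bounds the incoming sound $Y$. Let

$${\cal I}=\sum_\sigma\int_{\sigma\xi>0}(1-\zeta)(e-\sigma c_\sigma\phi\omega).$$

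Up to $O((\epsilon+\delta+S)\phi^2)$, the density $e-\sigma c_\sigma\phi\omega$ equals

$$\tfrac12y_\sigma^2+\nu y_\sigma\phi_z+(\tfrac12+\nu^2)\phi_z^2+\tfrac12\nu\sigma c_\sigma(\phi^2)_z,$$

which is nonnegative apart from the total derivative. By Eqs. (18) and (19), its leading flux is $-\frac12\sigma c_\sigma y_\sigma^2$, and its leading dissipation is $\nu[(\partial_zy_\sigma)^2+\phi_{zz}^2]\ge0$. The moving cutoff thus contributes $-\frac12(c_\sigma-\sigma V)\int_{\sigma\xi>0}|\zeta'|y_\sigma^2$, with an error $CR^{-1/2}{\cal D}+{\cal R}$. This contribution is negative because the front is subsonic.

The acoustic wave $\sigma$ enters through $\Gamma(\theta^\sigma_t+\sigma c_\sigma\theta^\sigma_z)$ and, to leading order, $\dot X_\sigma y_\sigma(w^\sigma_z-\sigma c_\sigma\theta^\sigma_z)$. Both expressions in parentheses are $O((\epsilon+\delta)\rho_\sigma)$, so these terms are negligible. The opposite wave is negligible by (15), and the tail of the front contributes at most $Ce^{-R}{\cal D}$. Hence

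$$\dot{\cal I}\le-kY+CR^{-1/2}{\cal D}+{\cal R},\qquad {\cal I}\ge-C(R^{-1}+\epsilon+\delta)N^2 . \tag{22}$$

We now form ${\cal L}={\cal E}+M_1{\cal P}+M_2{\cal I}$. We choose $M_1$ to absorb $CB$ in (21), and then $M_2$ to absorb $M_1CY$ from (17). Next we take $R$ large, and finally $\epsilon$ and $\delta$ small. Then $kN^2\le{\cal L}\le CN^2$ and $\dot{\cal L}\le-k{\cal D}+Cf^{4/3}$. Since $\int_0^\infty f^{4/3}dt=4\delta^{1/3}$,

$$N(t)^2+\int_0^t{\cal D}\,dt\le C\big[N(0)^2+\delta^{1/3}\big]. \tag{23}$$

All constants are uniform for $V$ near $V_0$. Both $\delta$ and $N(0)$ tend to zero with $\epsilon_0$, because a weak acoustic profile differs from a $\tanh$ step by $O(\delta^{1/2})$ in norm. For small $\epsilon_0$, Eq. (23) thus improves $N\le\epsilon$ to $N\le\epsilon/2$, and the solution is global.

By Eqs. (13) and (23), both $\|U_z\|_{L^2}^2$ and its time derivative are integrable in time. Hence $\|U_z\|_{L^2}\to0$ and $\|U\|_\infty\to0$, and Eq. (14) gives $\dot X_j\to0$. Lastly, $\int_0^\infty\dot X_0^2\,dt<\infty$ implies $X_0=o(\sqrt t)$. This completes the proof of (6).

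The runs displayed in Ref. [1] had $\theta_L=-1.2$ and $\theta_R=2.7$, for which the acoustic waves are strong. For such data we can still rule out relaxation to a quiescent interface. Let $-2<\theta_L<-2/\sqrt3$, so that $p_L=p(\theta_L)>0$, and let ${\bf u}-{\bf u}_L$ belong to $H^2\times H^1$ on the left half-line. We say that the front *halts* if two conditions hold: (a) near some point $z_0$, the solution converges in $C^2$ to a translate of the front (2) with $V=0$ and a uniform velocity $w_\infty$; (b) the set $\{z<z_0:\theta>-2/\sqrt3\}$ has length $o(t)$.

*For any $g>0$ and any condition at the right edge, halting requires $w_\infty>w_L$. If liquid with $\theta_R>2$ extends to $+\infty$, it also requires $w_\infty<w_R$. In an unbounded fluid with $w_L\ge w_R$, in particular one initially at rest, the front therefore cannot halt.*

To prove this, set $w_L=0$ by adding a constant to $w$, and take $\bar\theta=\theta_L$ in the definitions of $\phi$ and $H$. By (a), the total pressure $\Pi=p-\theta_{zz}-gw_z$ tends to zero at $z_0$. Hence

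$$\frac d{dt}\int_{z<z_0}\big(\tfrac12w^2+\tfrac12\theta_z^2+H\big)\le\big[(p_L-\Pi)w-\theta_zw_z\big]_{z_0}\to p_Lw_\infty .$$

We have $H\ge k(\phi^2+\phi^4)$ where $\theta\le-2/\sqrt3$, and $H\ge k(\phi^2+\phi^4)-C$ elsewhere. If $w_\infty\le0$, condition (b) then gives

$$\int_{z<z_0}(w^2+\theta_z^2+\phi^2+\phi^4)=o(t). \tag{24}$$

Multiply $w_t+\Pi_z=0$ by $E=\exp[(z-z_0)/t_1]$, and integrate over $z<z_0$ and $1<t<t_1$:

$$\Big[\int Ew\,dz\Big]_1^{t_1}=\int_1^{t_1}[p_L-\Pi(z_0,t)]\,dt+\frac1{t_1}\int_1^{t_1}\!\!\int E\,(\Pi-p_L)\,dz\,dt .$$

By (24) and the Cauchy–Schwarz inequality, the left-hand side is $o(t_1)$. So is the last term, since $|p-p_L|\le C(|\phi|+|\phi|^3)$ and the derivative terms of $\Pi$ can be integrated by parts. The remaining term is $p_Lt_1+o(t_1)$, a contradiction. The mirror argument on $z>z_0$ gives $w_\infty<w_R$. It needs no analog of (b), because for $\theta_R>2$ the bound $H\ge k(\phi^2+\phi^4)$ holds for all $\phi$.

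In conclusion, the halt reported in Ref. [1] is not a property of Eqs. (1) in an unbounded fluid. In a semi-infinite one, it requires a permanent flow through the interface toward the right edge. When the emitted waves are weak and condition (3) holds, the emission instead drives the front to the velocity given by Eq. (4). We have not proved this convergence for strong acoustic waves, or for the subsonic fronts with $\kappa\le g|V|<2\kappa$. In those cases Eq. (4) remains a prediction of the sharp-interface theory.

---

[1] O. Inomoto, S. Kai, and B. A. Malomed, *Nonsteady Condensation and Evaporation Waves*, arXiv preprint (June 2000).

[2] M. Slemrod, Arch. Ration. Mech. Anal. **81**, 301 (1983).

[3] M. Shearer and Y. Yang, Proc. R. Soc. Edinburgh A **125**, 675 (1995).

[4] M. Affouf and R. E. Caflisch, SIAM J. Appl. Math. **51**, 605 (1991).

[5] K. Zumbrun, SIAM J. Appl. Math. **60**, 1913 (2000).

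[6] P. Howard and K. Zumbrun, J. Differential Equations **225**, 308 (2006).

[7] J. Dodd, Electron. J. Differential Equations **2007**, No. 135.

[8] M.-J. Kang and A. Vasseur, J. Eur. Math. Soc. **23**, 585 (2021); M.-J. Kang, A. Vasseur, and Y. Wang, Adv. Math. **419**, 108963 (2023).

[9] S. Han and J. Kim, *Time-asymptotic stability of composite wave for the one-dimensional compressible fluid of Korteweg type*, SIAM J. Math. Anal. (2026); S. Han and J. Kim, arXiv:2610.29859.

[10] N. Eun, S. Han, and J. Kim, arXiv:2609.20591; F. Huang, Y. Wang, and J. Zhang, arXiv:2610.13151.

[11] Y. Chen, Y. Peng, X. Shi, and X. Wang, arXiv:2610.05965; Y. Chen, B. Lü, X. Shi, and X. Wang, arXiv:2612.33729.

[12] A. Matsumura and K. Nishihara, Japan J. Appl. Math. **3**, 1 (1986).

[13] Y. Martel, SIAM J. Math. Anal. **38**, 759 (2006); M. Kowalczyk, Y. Martel, C. Muñoz, and H. Van Den Bosch, arXiv:2008.01276.

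[14] C. Maulén and C. Muñoz, arXiv:2305.19222.
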